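# Minimizing States and Transitions of GFG Transition-Based Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu Radi and Kupferman showed that good-for-games (GFG) co-Büchi automata with transition-based acceptance can be minimized and canonized in polynomial time. Their minimality refers to states: an output with $n$ states may have $\Theta(n)$ times more transitions than necessary. We compute in polynomial time a canonical automaton with the minimal number $n$ of states and at most $\frac{25}{16}n|\Sigma|$ transitions. Its number of transitions is therefore within a factor $\frac{25}{16}$ of the minimum over all equivalent GFG co-Büchi automata.

The constant is optimal in three senses. For every $\varepsilon>0$, some language needs $(\frac{25}{16}-\varepsilon)n|\Sigma|$ transitions; approximating the minimal number of transitions within $\frac{25}{16}-\varepsilon$ is NP-hard; and for some language, every state-minimal automaton loses a factor $\frac{25}{16}-\varepsilon$. We also obtain a bound of $2n|\Sigma|$ for layered automata, which capture all $\omega$-regular languages.

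## 1. Introduction

A deterministic automaton with $n$ states over an alphabet $\Sigma$ has $n|\Sigma|$ transitions, so minimizing its states also minimizes its transitions. On infinite words, this problem is NP-complete already for Büchi and co-Büchi automata, whether acceptance is defined on states [Sch10] or on transitions [AE25]. *Good-for-games* (GFG) automata [HP06], also called history-deterministic, may branch, provided that the right branch can be chosen without seeing the rest of the input. They can replace deterministic automata in synthesis, and can be exponentially smaller [KS15].

Abu Radi and Kupferman [AK22] gave a polynomial minimization and canonization algorithm for transition-based GFG co-Büchi automata (GFG-tNCWs). The corresponding problems for state-based acceptance [Sch20] and for the Büchi condition [AE25] are NP-complete. The algorithm has since been extended to generalized co-Büchi automata [CIKMP25]. It also underlies canonical models for all $\omega$-regular languages: chains of co-Büchi automata [ES22], rerailing automata [Ehl25], and layered automata [CLW26].

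These algorithms minimize states. In the presence of branching, the number of transitions is a separate measure, whose study is suggested in a footnote of [AK22], following Boker. The canonical forms of [AK22] are saturated with transitions, and can turn an input with $2n$ transitions into an output with $n^2+1$. The closest earlier result on this measure is negative. Abu Radi and Ehlers [AE25] show that it is NP-hard to decide whether a minimal GFG-tNCW has an equivalent deterministic automaton with equally many states. Hence, exact minimization of transitions is NP-hard. We know of no earlier constant-factor approximation.

We strengthen the theorem of [AK22] so that it controls both measures. In polynomial time, we compute a canonical GFG-tNCW with the minimal number $n$ of states and at most $\frac{25}{16}n|\Sigma|$ transitions (Theorem 3.3). Every equivalent GFG-tNCW has at least $n|\Sigma|$ transitions, so this is a $\frac{25}{16}$-approximation. The construction routes all branching through one *hub* in each class of equivalent states, which already gives a factor of $2$. It then orders the states and keeps only enough transitions from the hubs to intercept every infinite safe run.

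We then prove that $\frac{25}{16}$ cannot be improved: not as a bound in terms of $n|\Sigma|$ (Theorem 4.6), not as a polynomial-time approximation ratio unless P = NP (Theorem 4.8), and not as the price of state-minimality, whatever the running time (Theorem 4.9). The first two results allow automata with any number of states. Finally, we apply hubs to layered automata (Theorem 5.1).

Several ingredients come from earlier work. Following the oldest safe run, and defining languages by moving tokens, are ideas of [KS15]. Lemmas 4.1 and 4.2 adapt the comparison of safe languages in [AK22]. Choosing between an order and its reverse is the folklore approximation for maximum acyclic subgraph. The hardness proof reduces from the gap problem of [DGKR05].

## 2. Preliminaries

For $w=\sigma_1\sigma_2\cdots\in\Sigma^\omega$, let $w[j,i]=\sigma_j\cdots\sigma_i$. A *tNCW* is a tuple $\mathcal A=\langle\Sigma,Q,q_0,\delta,\alpha\rangle$. As in [AK22], it is total: every set $\delta(q,\sigma)\subseteq Q$ is nonempty. Its *transitions* are the triples $\langle q,\sigma,q'\rangle$ with $q'\in\delta(q,\sigma)$, and $\|\mathcal A\|$ denotes their number. The set $\alpha$ consists of transitions, and those outside $\alpha$ are *safe*. A run is accepting if almost all its transitions are safe. The *safe language* of a state consists of the infinite words that can be read from it along safe transitions.

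A *strategy* is a function $g:\Sigma^*\to Q$ with $g(\epsilon)=q_0$ and $g(u\sigma)\in\delta(g(u),\sigma)$. The automaton is *GFG* if some strategy induces an accepting run on every word in $L(\mathcal A)$. Let $\mathrm{st}(L)$ and $\mathrm{tr}(L)$ be the least number of states and the least number of transitions, respectively, of a GFG-tNCW for $L$. By totality,
$$\mathrm{tr}(L)\ \ge\ \mathrm{st}(L)\,|\Sigma|.\tag{1}$$

We use the *nice* automata of [AK22]. In a nice automaton, all states are reachable, all $\sigma$-successors of a state have the same language, and each state has at most one safe $\sigma$-transition.

**Theorem 2.1** ([AK22], Sections 2–4). *Given a GFG-tNCW for $L$, one can compute in polynomial time a nice GFG-tNCW for $L$ with $\mathrm{st}(L)$ states, no two of which agree on both their language and their safe language. Between any two such automata there is a bijection that preserves the safe transitions and the languages of states.*

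It is convenient to forget the $\alpha$-transitions. A *skeleton* $G$ consists of:

- a finite set of *vertices*, partitioned into *classes*, one of which is initial;
- a total action $r\mapsto r\cdot\sigma$ of the letters on the classes;
- a partial action $q\mapsto q\cdot\sigma$ on the vertices, such that $q\in r$ implies $q\cdot\sigma\in r\cdot\sigma$ whenever $q\cdot\sigma$ is defined.

We view $G$ as a labeled graph whose *edges* are the pairs $(q,\sigma)$ with $q\cdot\sigma$ defined, and write $|G|$ for its number of vertices. For any labeled graph $H$, let $W_H(q)$ be the set of labels of finite paths from $q$. We omit the subscript when $H=G$.

Let $[u]$ be the class reached from the initial class on $u$. A *thread* of $w$ is a pair $(j,q)$ with $j\geq 0$ and $q\in[w[1,j]]$. It is *alive* at time $i\ge j$ if its *position* $q\cdot w[j+1,i]$ is defined. It is *infinite* if it stays alive forever. The language $L(G)$ consists of the words that have an infinite thread.

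Fix an order on $\Sigma$.

**Proposition 2.2.** *Given a GFG-tNCW for $L$, one can compute in polynomial time a skeleton $G_L$ for $L$ with $\mathrm{st}(L)$ vertices, together with linear orders on its classes and on each class. Up to isomorphism, the result depends only on $L$.*

*Proof.* Take the automaton of Theorem 2.1, group its states by language, and keep the safe transitions as edges. Equivalent states have equivalent $\sigma$-successors, which defines the action on classes.

An accepting run ends in an infinite thread. Conversely, if $(j,q)$ is an infinite thread of $w$, then $q$ accepts the suffix of $w$ after position $j$. So does every state reached on $w[1,j]$, and hence $w\in L$.

Order the classes by the length-lexicographically least words that reach them. Distinct vertices $q,q'$ of one class have $W(q)\ne W(q')$. Put $q$ first if the least word on which the two sets differ belongs to $W(q)$. Both orders can be computed by breadth-first search. Uniqueness follows from Theorem 2.1. ∎

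**Proposition 2.3.** *Every skeleton $G$ has a* target function *$\tau$, with $\tau(u)\in[u]$, such that for every $w\in L(G)$ and almost all $i$,*
$$\tau(w[1,i+1])=\tau(w[1,i])\cdot\sigma_{i+1}.$$

*Proof.* Order the threads lexicographically, and let $\tau(w[1,i])$ be the position of the least thread alive at time $i$. Only finitely many threads precede the least infinite one, and all of them die. ∎

## 3. Minimal GFG-tNCWs with Few Transitions

In this section we add a small set of $\alpha$-transitions to a skeleton. The construction depends on a choice of orders. We show that every choice is correct, and then find a choice that is cheap.

### 3.1. The Hub Automaton

Consider a skeleton $G$ with a linear order on its classes and a linear order on each class. The least vertex of a class $r$ is its *hub*, denoted $h_r$.

The states of the *hub automaton* $\mathcal H$ are the vertices of $G$, and its initial state is the hub of the initial class. A transition $\langle q,\sigma,q'\rangle$ is safe iff $q'=q\cdot\sigma$.

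If $q\in r$ is not a hub, then it has a single $\sigma$-successor: $q\cdot\sigma$ if this is defined, and $h_{r\cdot\sigma}$ otherwise. For a hub $h=h_r$ there are three cases, in which undefined terms are omitted.

- **(H1)** If $r\cdot\sigma<r$, then $\delta(h,\sigma)=\{t\cdot\sigma:t\in r\}$. If this set is empty, we take $\{h_{r\cdot\sigma}\}$ instead.
- **(H2)** If $r\cdot\sigma>r$, then $\delta(h,\sigma)=\{h\cdot\sigma,\ h_{r\cdot\sigma}\}$.
- **(H3)** If $r\cdot\sigma=r$, then $\delta(h,\sigma)$ consists of $h$, of $h\cdot\sigma$, of all $t\cdot\sigma$ with $t\in r$ and $t\cdot\sigma<t$, and, unless $h\cdot\sigma=h$, of all $t\in r$ with $t\cdot\sigma=t$.

**Proposition 3.1.** *$\mathcal H$ is a GFG-tNCW for $L(G)$.*

*Proof.* All transitions respect the action on classes. Hence an accepting run ends in an infinite thread, and $L(\mathcal H)\subseteq L(G)$.

Define a strategy $g$ as follows. On reading $\sigma$ after $u$, move to $\tau(u\sigma)$ if possible. Otherwise, move to a hub if possible. Otherwise, move arbitrarily.

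Let $w\in L(G)$, and write $s_i=g(w[1,i])$ and $t_i=\tau(w[1,i])$. We consider only the times from which on $t_{i+1}=t_i\cdot\sigma_{i+1}$ always holds. Every edge of $G$ is a transition of $\mathcal H$. So if $s_i=t_i$ at some time, the run is safe from then on. Assume therefore that $s_i\ne t_i$ at all these times.

If no $s_i$ is a hub, then the run is safe, since an $\alpha$-transition from a non-hub enters a hub. So let $s_i$ be a hub. Since $t_{i+1}\notin\delta(s_i,\sigma_{i+1})$, case (H1) does not apply, and $s_{i+1}$ is again a hub. By induction, the run stays in hubs and the class never decreases. The class is thus eventually constant, with hub $h$, and from then on (H3) applies.

The target now never decreases, as otherwise the run could move to it. So it is eventually a constant $t$, and all subsequent letters satisfy $t\cdot\sigma=t$. Since $t\notin\delta(h,\sigma)$, they also satisfy $h\cdot\sigma=h$. Thus the run ends in safe loops at $h$. ∎

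### 3.2. Choosing the Orders

**Proposition 3.2.** *One can choose the orders in polynomial time so that $\|\mathcal H\|\le\frac{25}{16}|G||\Sigma|$.*

*Proof.* For a class $r$ with $k$ vertices, the number of $\sigma$-transitions from its states is
$$c(r,\sigma)=k-1+|\delta(h_r,\sigma)|.$$

First consider the pairs with $r\cdot\sigma\ne r$. We have $c(r,\sigma)\le2k-1$ in case (H1), and $c(r,\sigma)\le k+1$ in case (H2), whatever the orders inside the classes. Reversing the order on the classes exchanges the two cases, and the two bounds average to $3k/2$. Take any order or its reverse, whichever gives the smaller sum of bounds. These pairs then contribute at most $\frac32\sum_{r\cdot\sigma\ne r}|r|$ transitions.

Now fix a class $r$ with $k$ vertices and a reference order on it. We consider $2k$ candidate orders: choose a hub, and list the remaining vertices in the reference order or in its reverse.

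Let $\sigma$ satisfy $r\cdot\sigma=r$, and suppose that it fixes $f$ vertices of $r$. Call $t\in r$ *moved* if $t\cdot\sigma$ is defined and differs from $t$. By (H3),
$$|\delta(h,\sigma)|\le 1+\bigl|\{t\text{ moved}: t=h\ \text{ or }\ h<t\cdot\sigma<t\}\bigr|+f\cdot\mathbf 1[\sigma\text{ does not fix }h].$$

A moved vertex $t$ is the hub in $2$ candidates, and satisfies $h<t\cdot\sigma<t$ in $k-2$ candidates. It is therefore counted in exactly half of them. At most $k-f$ vertices are moved, so the average of $c(r,\sigma)$ over the candidates is at most
$$k+\frac{k-f}{2}+\frac{f(k-f)}{k}\;=\;k+k\Bigl(1-\frac fk\Bigr)\Bigl(\frac12+\frac fk\Bigr)\;\le\;\frac{25}{16}k.$$
The inequality holds because the two factors in parentheses sum to $3/2$. For each class $r$, choose the first candidate that minimizes $\sum_{\sigma:\,r\cdot\sigma=r}c(r,\sigma)$. Summing over all pairs gives the bound. ∎

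Apply this procedure to $G_L$, using the orders of Proposition 2.2 as references and for breaking ties. Together with Proposition 3.1 and (1), this gives our main upper bound.

**Theorem 3.3.** *Given a GFG-tNCW for $L$, one can compute in polynomial time a GFG-tNCW $\mathcal H$ for $L$ with $\mathrm{st}(L)$ states and*
$$\|\mathcal H\|\ \le\ \tfrac{25}{16}\,\mathrm{st}(L)\,|\Sigma|\ \le\ \tfrac{25}{16}\,\mathrm{tr}(L).$$
*Equivalent inputs produce isomorphic outputs.*

**Example 3.4.** For $n\ge2$, let $L=(a+b)^*(b+a^n)^\omega$. Its skeleton has the single class $\mathbb Z_n$, with $i\cdot a=i+1$ and $0\cdot b=0$. Sending the missing $b$-transitions to $0$ gives a deterministic automaton with $2n$ transitions. The algorithm of [AK22] sends them to all states, for a total of $n^2+1$. The hub automaton for the order $0<1<\dots<n-1$ has $2n+1$ transitions.

## 4. Optimality of the Constant

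In this section, skeletons have a single class, so their languages are prefix-independent. A strongly connected graph is required to have at least one edge.

### 4.1. A Necessary Condition for GFGness

**Lemma 4.1.** *Let $H$ be a strongly connected labeled graph, possibly nondeterministic. Suppose that $c^\omega\in L(G)$ whenever $c$ labels a nonempty closed walk in $H$. Then every vertex $s$ of $H$ satisfies $W_H(s)\subseteq W(q)$ for some vertex $q$ of $G$.*

*Proof.* Suppose that this fails for $s$. Then, for every $q$, some closed walk at $s$ has a label outside $W(q)$.

Start with $c=\epsilon$ and go through the vertices $q$ of $G$. Whenever $q\cdot c$ is defined, append to $c$ the label of a closed walk at $s$ that is not in $W(q\cdot c)$. At the end, $c$ cannot be read from any vertex of $G$. Hence $c^\omega$ has no infinite thread, a contradiction. ∎

A set $X$ of at least two vertices of $G$ is *rigid* if:

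- **(R1)** $X$ is a union of strongly connected components, none of which has an edge leaving it;
- **(R2)** every letter acts on $X$ as a partial injection;
- **(R3)** $W(t)\not\subseteq W(q)$ for all $t\in X$ and all vertices $q\ne t$ of $G$.

Fix a rigid set $X$ and an arbitrary GFG-tNCW $\mathcal B$ for $L(G)$, with a witnessing strategy $g$. Remove the unreachable states of $\mathcal B$, and put in $\alpha$ every safe transition that lies on no safe cycle. This adds no transitions and changes the acceptance of no run.

Let $W_{\mathcal B}(s)$ be the set of labels of finite safe paths from $s$. Every state $s$ satisfies
$$W_{\mathcal B}(s)\subseteq W(q)\quad\text{for some vertex }q\text{ of }G.\tag{2}$$
This is trivial if $s$ has no safe transition. Otherwise, apply Lemma 4.1 to the component of $s$ in the graph of safe transitions. Its hypothesis holds by reachability and prefix-independence.

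For $t\in X$, let $P_t$ be the set of states for which $t$ is the only vertex satisfying (2). These sets are pairwise disjoint.

**Lemma 4.2.**

1. *Let $H$ be a strongly connected subgraph of $G$, let $t$ be a vertex of $H$, and let $u\in\Sigma^*$. There is a closed walk at $t$ in $H$, with label $c$, such that after $uc$ the strategy $g$ reads every word of $W_H(t)$ safely.*
2. *For every $t\in X$, the strategy $g$ reaches a state $s\in P_t$ with $W_{\mathcal B}(s)=W(t)$ that has a $\sigma$-transition into $P_{t\cdot\sigma}$ for every edge $(t,\sigma)$.*

*Proof.* If the first claim fails, then every closed walk at $t$ extends to a longer one on which $g$ takes another $\alpha$-transition. In the limit, $g$ rejects a word that has an infinite thread, which is impossible.

For the second claim, let $H$ be the component of $t$, let $u=\epsilon$, and take $c$ from the first claim. By (R1), every $v\in W(t)$ satisfies $W(t\cdot v)\subseteq W_{\mathcal B}(g(cv))$. By (2) and (R3), equality holds and $g(cv)\in P_{t\cdot v}$. Take $s=g(c)$. ∎

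An edge $(t,\sigma)$ in $X$ is *guarded* if $\mathcal B$ has a $\sigma$-transition from a state outside $P_t$ into $P_{t\cdot\sigma}$. For a subgraph $H$ of $G$ containing $t$, a vertex $q$ of $G$ *shadows $t$ along $H$* if $q\ne t$ and $W_H(t)\subseteq W(q)$.

**Lemma 4.3.** *$\|\mathcal B\|$ is at least the number of edges in $X$ plus the number of guarded edges. Moreover, if $H$ is a strongly connected subgraph of $X$ without guarded edges, then each of its vertices is shadowed along $H$.*

*Proof.* Assign to an edge $(t,\sigma)$ the $\sigma$-transitions that enter $P_{t\cdot\sigma}$. By (R2), different edges get disjoint sets. By Lemma 4.2, each set contains a transition from $P_t$. The set of a guarded edge contains another transition as well.

Now let $t$ be a vertex of $H$. As $|X|\ge2$, Lemma 4.2(2) gives a word $u$ with $g(u)\notin P_t$. Take $c$ from Lemma 4.2(1). Since no edge of $H$ is guarded, induction along $c$ gives $g(uc)\notin P_t$. Hence, for some $q\ne t$,
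$$W_H(t)\subseteq W_{\mathcal B}(g(uc))\subseteq W(q).\qquad∎$$

### 4.2. Languages That Need Many Transitions

The estimate in Proposition 3.2 is worst when a letter fixes a quarter of the vertices. We construct skeletons with this behavior in which shadows are rare.

Let $b\ge12$ be divisible by $4$, and let $m=3b/4$. A *shuffle* is a triple $(M,\pi,z)$, where $M\subseteq\{1,\dots,b\}$ has $m$ elements, $\pi$ is a permutation of $M$, and $z\in M$. The shuffle is undefined on $z$, maps each $t\in M\setminus\{z\}$ to $\pi(t)$, and fixes each $t\notin M$. In the last case we say that $t$ *rests*. Let $\Lambda$ be the set of shuffles.

Under a uniformly random shuffle, a given point rests with probability $1/4$, and moves to a different point with probability $\mu$. We define $\mu$ and an error term $\eta$ by
$$\mu=\frac{(m-1)^2}{mb},\qquad\eta=\frac{b-m}{b-2}+\frac1{m-1}.$$
We have $1/4<\eta<1/2$. As $b\to\infty$, we have $\mu\to3/4$ and $\eta\to1/4$.

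Our skeletons are built from the following data:

- a finite set $\Omega$ with maps $\lambda_1,\dots,\lambda_N:\Omega\to\Lambda$ that are uniform and pairwise independent under the uniform distribution on $\Omega$;
- a nonempty alphabet $V$ and a single-class skeleton $U$ over $V$, which we allow to be empty.

The alphabet is $\Sigma=\Omega\times V$. The skeleton $G$ is the disjoint union of $U$ and $N$ *blocks*, each a copy of $\{1,\dots,b\}$. A letter $(x,v)$ acts as $\lambda_i(x)$ on block $i$, and as $v$ on $U$. The vertices of the blocks are *tokens*, and $X$ is the set of all $bN$ tokens.

**Lemma 4.4.** *Let $H$ be a strongly connected subgraph of a block, and suppose that some vertex is shadowed along $H$ by a token. Then $H$ contains at most an $\eta$ fraction of the resting loops at each of its vertices. It also contains at most an $\eta$ fraction of the edges from $t$ to $t'$, for all distinct vertices $t,t'$ of $H$.*

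*Proof.* Let the token $q$ shadow $t_0$. For a vertex $t$ of $H$, define
$$S_t=\{q\cdot v: v\text{ labels a path from }t_0\text{ to }t\text{ in }H\}.$$
This is a nonempty subset of the block of $q$, and injectivity gives $t\notin S_t$. If $H$ has a $\sigma$-edge from $t$ to $t'$, then $\sigma$ is defined on all of $S_t$ and injects it into $S_{t'}$. By strong connectivity, all these sets have the same size. So $\sigma$ maps $S_t$ onto $S_{t'}$.

Choose $\sigma$ uniformly among the letters that move $t$ to $t'\neq t$, or among those under which $t$ rests, in which case $t'=t$. We bound the probability that $\sigma$ is defined on all of $S_t$ and maps it onto $S_{t'}$. Let $(M,\pi,z)$ be the shuffle that $\sigma$ applies to the block of $q$. If this is not the block of $t$, the shuffle is uniform by pairwise independence.

In all cases, a fixed element of $S_t$ lies outside $M$ with probability at most $(b-m)/(b-2)$. This bounds the probability that $S_t\cap M=\emptyset$.

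Next, condition on a set $M$ that meets $S_t$, and let $M'=M\setminus\{t\}$. Then $z\in M'$, and $\pi$ restricts to a uniform bijection from $M'$ onto a fixed set. If $M'\subseteq S_t$, then $\sigma$ is undefined on $z\in S_t$. Otherwise, $S_t\cap M$ is a nonempty proper subset of $M'$. Its image under $\pi$ then equals $S_{t'}\cap M$ with probability at most $1/|M'|\le1/(m-1)$. The two bounds sum to $\eta$. ∎

Call $\Gamma\subseteq V$ *free* if $\Gamma^*\subseteq W_U(q)$ for some vertex $q$ of $U$. Put
$$\kappa(b,\theta)=1-\frac1b+\frac{1-\eta}{4}+\frac{(1-\theta)\mu}{2}.$$
As $b\to\infty$ and $\theta\to0$, this tends to $1+\frac3{16}+\frac38=\frac{25}{16}$.

**Proposition 4.5.** *Let $0\le\theta\le1/4$. If every free set has at most $\theta|V|$ elements, then $\mathrm{tr}(L(G))\ge\kappa(b,\theta)\,|X||\Sigma|$.*

*Proof.* We first check that $X$ is rigid. Conditions (R1) and (R2) are immediate. For distinct tokens $t$ and $q$, some letter is defined on $t$ but not on $q$. If $q$ is in $U$, then some word over $V$ cannot be read from $q$, because $V$ is not free. Pairing its letters with an element of $\Omega$ under which $t$ rests gives a word in $W(t)\setminus W(q)$. Thus (R3) holds.

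Consider any GFG-tNCW for $L(G)$. There are $(1-1/b)|X||\Sigma|$ edges in $X$. We bound the number of guarded ones, using the shadows provided by Lemma 4.3.

*Resting loops.* Let $H$ consist of the unguarded resting loops at a token $t$. If there are any, then $t$ has a shadow along $H$. If the shadow is a token, they form at most an $\eta$ fraction of the resting loops at $t$, by Lemma 4.4. If it is in $U$, their $V$-components form a free set, so the fraction is at most $\theta\le\eta$. In total, at least $\frac{1-\eta}{4}|X||\Sigma|$ resting loops are guarded.

*Moving edges.* Let $t\ne t'$ be in the same block. There are equally many edges between them in the two directions. Let $H$ consist of the unguarded ones. If $H$ misses a direction, it contains at most half of these edges. Otherwise, $H$ is strongly connected and $t$ has a shadow. If the shadow is a token, Lemma 4.4 again gives at most half.

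Suppose the shadow is in $U$. Let $V_1$ and $V_2$ be the sets of $V$-components that occur in $H$ in the two directions. Then $V_1\cap V_2$ is free. Hence the fraction of unguarded edges is at most
$$\frac{|V_1|+|V_2|}{2|V|}\le\frac{1+\theta}{2}.$$
In total, at least $\frac{1-\theta}{2}\mu|X||\Sigma|$ moving edges are guarded. The count in Lemma 4.3 completes the proof. ∎

Take one block, $\Omega=\Lambda$, a singleton $V$, an empty $U$, and $\theta=0$. Proposition 3.1 gives $\mathrm{st}(L(G))\le b$. Letting $b$ grow, we obtain the first optimality result.

**Theorem 4.6.** *For every $\varepsilon>0$, there is a language $L$ with $\mathrm{tr}(L)\ge(\frac{25}{16}-\varepsilon)\,\mathrm{st}(L)\,|\Sigma|$.*

### 4.3. Hardness of Approximation

When there is a large free set, one additional state makes almost all branching unnecessary.

**Lemma 4.7.** *Let $G$ be a single-class skeleton, and let $\Sigma'\subseteq\Sigma$ satisfy $(\Sigma')^\omega\subseteq L(G)$. Then $L(G)$ has a GFG-tNCW with $|G|+1$ states and at most $(|G|+1)|\Sigma|+|G|\,|\Sigma\setminus\Sigma'|$ transitions.*

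*Proof.* Keep the edges of $G$ as safe transitions, and add an initial *waiting state*. Whenever $q\cdot\sigma$ is undefined, add an $\alpha$-transition on $\sigma$ from $q$ to the waiting state. The waiting state has safe loops on $\Sigma'$. On every other letter, it has $\alpha$-transitions to all vertices of $G$.

An accepted word has an infinite thread or a suffix in $(\Sigma')^\omega$, so it belongs to $L(G)$. Conversely, let the strategy leave the waiting state for the current value of $\tau$. Suppose that its run on some $w\in L(G)$ is rejecting. Then it leaves the waiting state infinitely often. By Proposition 2.3, it eventually joins an infinite thread, and it is safe from then on, a contradiction. ∎

A set of vertices of a hypergraph is *independent* if it contains no hyperedge. We use the following theorem of Dinur, Guruswami, Khot, and Regev [DGKR05], in the unweighted form obtained by duplicating vertices.

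> For every $\theta>0$ there is $k$ such that, given a $k$-uniform hypergraph $(V,E)$, it is NP-hard to distinguish the case that some independent set has at least $(1-\theta)|V|$ vertices from the case that all independent sets have at most $\theta|V|$ vertices.

**Theorem 4.8.** *For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{tr}(L(\mathcal A))$ within a factor $\frac{25}{16}-\varepsilon$, given a GFG-tNCW $\mathcal A$.*

*Proof.* Fix $b$ and $0<\theta\le1/4$ such that
$$\frac{\kappa(b,\theta)}{(1+\theta)(1+1/b)}>\frac{25}{16}-\varepsilon,$$
and take the corresponding $k$. Given $(V,E)$, let $U$ have the vertices $V^{k-1}$, with
$$(v_1,\dots,v_{k-1})\cdot v=(v_2,\dots,v_{k-1},v),$$
except that this is undefined if $\{v_1,\dots,v_{k-1},v\}\in E$. A word that lists a hyperedge cannot be read from any vertex. If $\Gamma$ is nonempty and independent, all of $\Gamma^*$ can be read from every vertex in $\Gamma^{k-1}$. So the free sets are exactly the independent sets.

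Let $d$ be least such that $N=2^d-1\ge|U|+1$. Identify $\Lambda$ with $\mathbb Z_\ell$, where $\ell=|\Lambda|$ is a constant, and let $\Omega=\mathbb Z_\ell^d$. Index the blocks by the nonempty sets $I\subseteq\{1,\dots,d\}$, and put $\lambda_I(x)=\sum_{i\in I}x_i$.

These maps are uniform and pairwise independent. Indeed, for $I\ne J$ we may assume that there is $i\in I\setminus J$. Choose $j\in J$. Once all other coordinates are fixed, the map $(x_i,x_j)\mapsto(\lambda_I(x),\lambda_J(x))$ is a bijection.

Since $d=O(\log|V|)$, the skeleton $G$ and its alphabet have polynomial size. Proposition 3.1 gives a GFG-tNCW for $L(G)$ in polynomial time. Note that $|G|+1\le(1+1/b)|X|$.

If some independent set $\Gamma$ has at least $(1-\theta)|V|$ vertices, then Lemma 4.7 with $\Sigma'=\Omega\times\Gamma$ gives
$$\mathrm{tr}(L(G))\le(1+\theta)(1+1/b)\,|X||\Sigma|.$$
If all independent sets have at most $\theta|V|$ vertices, then Proposition 4.5 gives $\mathrm{tr}(L(G))\ge\kappa(b,\theta)|X||\Sigma|$. An approximation within $\frac{25}{16}-\varepsilon$ separates the two cases. ∎

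### 4.4. The Price of State-Minimality

A state-minimal automaton has no room for a waiting state. We show that this alone can cost the full factor.

**Theorem 4.9.** *For every $\varepsilon>0$, there is a language $L$ such that every GFG-tNCW for $L$ with $\mathrm{st}(L)$ states has at least $(\frac{25}{16}-\varepsilon)\,\mathrm{tr}(L)$ transitions.*

*Proof.* Let $D$ be large, $K=2D^2+1$, and $b=4D^3$. Asymptotic notation refers to $D\to\infty$. Take one block, $\Omega=\Lambda$, $V=\{1,\dots,D\}$, and $U=\mathbb Z_K$. Each $v<D$ acts on $U$ by adding $1$. The letter $D$ fixes $0$ and is undefined elsewhere.

Put $L=L(G)$, $n=b+K$, and $\Sigma'=\Lambda\times\{1,\dots,D-1\}$. Lemma 4.7 gives $\mathrm{tr}(L)\le(1+o(1))\,b|\Sigma|$.

*The structure of minimal automata.* The set of all vertices of $G$ is rigid. Conditions (R1) and (R2) are clear, and (R3) follows from three observations:

- For each token, some letter of $\Sigma'$ is undefined on that vertex only.
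- Each token can read some word with $V$-components $D,1,D$, and no vertex of $U$ can read such a word.
- Among the vertices of $U$, only $i$ can read a word with $V$-components $1^{K-i}D$.

By Lemma 4.2 and Proposition 3.1, we get $\mathrm{st}(L)=n$. Let $\mathcal B$ be an $n$-state GFG-tNCW for $L$, with strategy $g$, prepared as in Section 4.1. Each $P_q$ is a singleton, whose element we identify with $q$, and $W_{\mathcal B}(q)=W(q)$. A safe transition $\langle q,\sigma,q'\rangle$ implies $W(q')\subseteq W(q\cdot\sigma)$, and so $q'=q\cdot\sigma$.

We may assume that $\|\mathcal B\|\le2n|\Sigma|$, as otherwise we are done. Then some $p\in U\setminus\{0\}$ has at most $2n|\Sigma|/(K-1)$ outgoing transitions. Call a token $t$ *exceptional* if $\langle p,\sigma,t\rangle$ is a transition for every $\sigma\notin\Sigma'$ under which $t$ rests. There are $|\Sigma|/(4D)$ such letters. So at most $8Dn/(K-1)=o(b)$ tokens are exceptional.

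*Claim.* Let $H$ be a strongly connected subgraph of the block with at most two vertices, whose edges are unguarded and labeled by $\Sigma'$. Then every non-exceptional vertex $t$ of $H$ is shadowed along $H$ by a token.

Suppose that $t$ has no such shadow. We show that for every $u$ with $g(u)\ne t$, there is a word $c$ such that $t\cdot c=t$, $g(uc)\ne t$, and $g$ takes an $\alpha$-transition while reading $c$. Iterating this produces a word in $L$ that $g$ rejects, which proves the claim.

The first two requirements hold for every closed walk at $t$ in $H$, because its edges are unguarded. If $g(u)$ is a token, choose such a walk whose label is not in $W(g(u))$.

If $g(u)\in U$, take a closed walk at $t$ of length $1$ or $2$. As $K$ is odd, some power of its label leads from $g(u)$ to $p$ in $G$. On this power, $g$ either takes an $\alpha$-transition or arrives at $p$. In the latter case, append a letter $\sigma\notin\Sigma'$ under which $t$ rests and for which $\langle p,\sigma,t\rangle$ is not a transition. Since $p\cdot\sigma$ is undefined, $g$ takes an $\alpha$-transition to a state other than $t$, as required.

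*Counting.* Apply the claim and Lemma 4.4 over the alphabet $\Sigma'$, as in the proof of Proposition 4.5. At each non-exceptional token, at least a $1-\eta$ fraction of the resting $\Sigma'$-loops are guarded. Between any two non-exceptional tokens, at least half of the $\Sigma'$-edges are guarded. Since $|\Sigma'|=(1-o(1))|\Sigma|$, Lemma 4.3 gives
$$\|\mathcal B\|\ge\Bigl(1+\frac3{16}+\frac38-o(1)\Bigr)b|\Sigma|.$$
Comparing this with the bound on $\mathrm{tr}(L)$ proves the theorem. ∎

## 5. Beyond Co-Büchi Languages

In this section we extend the linear bound to layered automata, with the constant $2$.

In an *alternating parity automaton*, $\delta(s,\sigma)$ is a positive Boolean formula over atoms $(x,s')$, where $x$ is a priority and $s'$ is a state. We count each occurrence of an atom as a transition. Eve resolves disjunctions and Adam resolves conjunctions. A play is accepting if the least priority seen infinitely often is even. The automaton is *GFG for $L$* [BL19] if both players have strategies that depend only on the past, such that Eve's makes all plays on words in $L$ accepting, and Adam's makes all plays on other words rejecting.

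A *layered skeleton* is a finite forest with an initial root and a partial action of the letters. The action is total on the roots and preserves *layers*, that is, depths, with the roots in layer $1$. If $p$ is a child of $q$ and $p\cdot\sigma$ is defined, then $q\cdot\sigma$ is defined and is the parent of $p\cdot\sigma$.

Threads $(j,q)$ are defined as before, with $q$ in the tree whose root is reached on $w[1,j]$. An infinite thread is *maximal* if no infinite thread is eventually always at a child of its position. The skeleton *recognizes* $L$ if, for every word $w$ and every maximal thread of $w$, we have $w\in L$ iff the layer of the thread is even.

The consistent layered automata of [CLW26] are skeletons of this kind. Every $\omega$-regular language has a canonical one, computable in polynomial time from a deterministic parity automaton. For a skeleton with $n$ leaves, the associated alternating automaton in [CLW26] has $n$ states and up to $n^2|\Sigma|$ transitions.

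**Theorem 5.1.** *Given a layered skeleton with $n$ leaves that recognizes $L$, one can compute in polynomial time an alternating GFG parity automaton for $L$ with $n$ states and fewer than $2n|\Sigma|$ transitions.*

*Proof.* Designate a first child of every inner vertex. Let $h(q)$ be the leaf reached from $q$ through first children. For $q$ in layer $x$ with $q\cdot\sigma$ defined, we define a formula $F(q,\sigma)$. If $q$ is a leaf, it is the atom $(x,h(q\cdot\sigma))$. Otherwise, it is the disjunction, for odd $x$, or the conjunction, for even $x$, of the following *options*:

- for the first child $p$, the formula $F(p,\sigma)$ if $p\cdot\sigma$ is defined, and the atom $(x,h(q\cdot\sigma))$ otherwise;
- for each other child $p$ with $p\cdot\sigma$ defined, the atom $(x,h(p\cdot\sigma))$.

The states are the leaves, and the initial state is the image of the initial root under $h$. For a leaf $s$, let $\hat s$ be the highest vertex with $h(\hat s)=s$. If $\hat s\cdot\sigma$ is defined, put $\delta(s,\sigma)=F(\hat s,\sigma)$. Otherwise, use the *default atom* $(x,h(q\cdot\sigma))$, where $q$ is the deepest ancestor of $s$ with $q\cdot\sigma$ defined, and $x$ is its layer.

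For each letter, there is one atom per leaf and at most one more per non-first child. There are fewer than $n$ non-first children, which gives the size bound.

At $F(q,\sigma)$, the player to move considers the least thread currently alive at a child of $q$. The player chooses the option of that child if it exists, and an arbitrary option otherwise. We verify Eve's strategy; Adam's is symmetric.

Suppose that $w\in L$, and that in a play consistent with her strategy the least recurring priority $x$ is odd. In a step of priority at least $x$, the layer-$x$ ancestor of the state follows the action of the letter. These ancestors $q_i$ therefore eventually form an infinite thread. It is not maximal, since $w\in L$.

From then on, a thread that reaches a child of $q_i$ stays at a child of the current ancestor for as long as it lives. As in Proposition 2.3, the children $p_i$ selected by Eve's rule eventually form an infinite thread too. We consider only later times, at which no priority below $x$ occurs.

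If the state is $h(q_i)$, the play descends to $F(q_i,\sigma_{i+1})$, and Eve's choice leads into the subtree of $p_{i+1}$. From any other state, priority $x$ can arise only from a default atom, which leads to $h(q_{i+1})$. Since $x$ recurs, the state lies in the subtree of $p_i$ at some time $i$.

From such a state, the next priority exceeds $x$ and the next state lies in the subtree of $p_{i+1}$. Indeed, if the state is $h(q_i)$, then $p_i$ is the first child and Eve chooses $F(p_i,\sigma_{i+1})$. Otherwise, the transition is determined by a vertex in the subtree of $p_i$, because $p_i\cdot\sigma_{i+1}$ is defined. So $x$ never occurs again, a contradiction. ∎

## 6. Discussion

For GFG-tNCWs, the constant $\frac{25}{16}$ answers three questions at once: how many transitions a language may need relative to $\mathrm{st}(L)|\Sigma|$, how well their minimum can be approximated in polynomial time, and how much is lost by insisting on the fewest states. The excess over $3/2$ comes from self-loops. If $G_L$ has none, the proof of Proposition 3.2 gives $3/2$.

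We leave two questions open. Our lower bounds use growing alphabets, and the best constants for a fixed alphabet may be smaller. We also do not know whether the constant $2$ in Theorem 5.1 is optimal.

## 7. Glossary

- $\mathrm{st}(L)$, $\mathrm{tr}(L)$: the least numbers of states and of transitions of a GFG-tNCW for $L$.
- *Skeleton*: classes of vertices together with a partial deterministic action.
- *Thread*: a path in a skeleton that starts at some time, in the class reached by the input so far.
- *Hub*: the least vertex of a class.
- *Guarded edge* $(t,\sigma)$: an edge for which $P_{t\cdot\sigma}$ can be entered on $\sigma$ from outside $P_t$.
- *Shadow* of $t$ along $H$: another vertex that can read every word that $t$ can read in $H$.
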